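\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorema}{Main Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}

\newcommand{\Real}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dba}{\bar{\partial}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Sharp H\"older Estimates for the $\bar{\partial}$-Equation\\ on Reinhardt Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the supremum of the H\"older gains for $\dba$ on $(0,1)$-forms on every smoothly bounded
pseudoconvex Reinhardt domain in $\C^n$. It equals the rate at which the monomials concentrate, it is positive
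exactly when the domain has finite type, and it is at least the subelliptic gain of the $\dba$-Neumann problem.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a smoothly bounded pseudoconvex domain in $\C^n$, $n\ge2$. We ask how much regularity can be
gained in solving $\dba u=f$ for a $\dba$-closed $(0,1)$-form $f$. In $L^2$ the gain near a boundary point is
measured by the subelliptic estimate
\begin{equation}\label{E:sub}
|||\phi|||^2_{\epsilon}\leq C\left(\|\dba\phi\|^2+\|\dba^*\phi\|^2+\|\phi\|^2\right)
\end{equation}
for smooth $(0,1)$-forms $\phi$ in the domain of $\dba^*$ that are supported near the point. After the work of
Kohn \cite{Ko}, Catlin \cite{Ca83,Ca87} proved that \eqref{E:sub} holds for some $\epsilon>0$ precisely at the
points of finite D'Angelo type \cite{DA}. Catlin and Cho \cite{CC} treated domains defined by a triangular system
of holomorphic functions of multiplicity $m$, and obtained the value $\epsilon=\frac1{2m}$ predicted by D'Angelo.

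For applications to function theory one wants the same gain for bounded data. That is, one wants a solution with
\begin{equation}\label{E:holder}
\|u\|_{\Lambda^\alpha}\le C\|f\|_{\infty},
\end{equation}
where $\Lambda^\alpha$ is the space of H\"older functions of order $\alpha$ on $\Omega$. On strongly
pseudoconvex domains \eqref{E:holder} holds with $\alpha=\frac12$ \cite{Ke,HR}. Under the hypothesis of finite
type, H\"older estimates are known in $\C^2$ \cite{FK,Ra}, for diagonalizable Levi forms \cite{FKM}, and for convex
and lineally convex domains \cite{Cu,DFF,DF}. Krantz \cite{Kr} found upper bounds for $\alpha$ in terms of the
type. These results suggest the following question.

\begin{question}
If \eqref{E:sub} holds near every boundary point, does \eqref{E:holder} hold for every $\alpha<\epsilon$?
\end{question}

Du \cite{Du} has recently shown that the answer is negative for each $n\ge3$. On the finite type domain
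\[
|z_1|^{16}+|z_2^4-z_1^5|^2+|z_3|^2+\dots+|z_n|^2<1,
\]
which comes from a triangular system, some bounded closed form has no bounded solution. This domain is invariant
under a torus of dimension $n-1$. We show that the answer is positive for domains invariant under the full torus,
that is, for Reinhardt domains, and we find the critical exponent for each of them.

Let $\Omega$ be a Reinhardt domain, and let $S$ be the set of $k\in\mathbb Z^n$ for which $z^k$ is holomorphic on
$\Omega$. For $k\in S$ put
\[
M_k=\sup_\Omega|z^k|,\qquad P(k)=\{z\in\bar\Omega:|z^k|\ge e^{-1}M_k\},
\]
and let $w(k)$ be the largest of the oscillations of $|z_1|,\dots,|z_n|$ on $P(k)$. We define $\epsilon(\Omega)$
to be the supremum of the numbers $\epsilon\ge0$ for which there is a constant $C$ with
\begin{equation}\label{E:w}
w(k)\le C|k|^{-\epsilon},\qquad k\in S\setminus\{0\}.
\end{equation}

\begin{theorema}
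Let $\Omega\subset\C^n$, $n\ge2$, be a bounded pseudoconvex Reinhardt domain with $C^\infty$ boundary.
\begin{itemize}
\item[\textup{(i)}] There is a linear solution operator for $\dba$ on bounded closed $(0,1)$-forms that satisfies
\eqref{E:holder} for all $\alpha$ with $0<\alpha<\epsilon(\Omega)$.
\item[\textup{(ii)}] If $\epsilon(\Omega)<\alpha<1$, then some bounded closed $(0,1)$-form has no solution in
$\Lambda^\alpha$.
\item[\textup{(iii)}] If \eqref{E:sub} holds near every boundary point, then $\epsilon\le\epsilon(\Omega)$.
Moreover, $\epsilon(\Omega)>0$ if and only if $\Omega$ has finite type.
\end{itemize}
\end{theorema}

As an example, let $g_1,\dots,g_N$ be nonconstant monomials in $z_1,\dots,z_{n-1}$ that include a pure power of
each of these variables, and let $z_j^{m_j}$ be the lowest such power of $z_j$. For
\begin{equation}\label{E:monomial}
\Omega=\{|g_1|^2+\dots+|g_N|^2+|z_n|^2<1\}
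\end{equation}
we find that $\epsilon(\Omega)=1/(2\max m_j)$, the reciprocal of the largest type of a boundary point. Cho
\cite{Cho} obtained this value as the subelliptic gain of the corresponding rigid domains. The solution in (i)
cannot in general be the canonical one. Remark \ref{R:Kohn} gives a domain of the form \eqref{E:monomial} on which
the canonical solution operator is not even bounded in the supremum norm.

In logarithmic coordinates $\Omega$ is a convex tube, and the sets $P(k)$ are caps of its base. We use the
geometry of caps as in \cite{BNW,Mc}. The difficulty lies at the coordinate hyperplanes. There the caps are
unbounded, and a monomial may attain its maximum far from the place where its $L^2$ mass lies. For this reason the
Bergman projection has to be replaced, as it was in the $L^p$ theory of Chakrabarti and Edholm \cite{CE}. For
frequencies of size $\tau$ we remove a very thin neighborhood of the hyperplanes and project with respect to
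$|z_1\cdots z_n|^{-2}\,dV$. The remaining base has diameter $O((\log\tau)^2)$, and its caps are symmetric up to an
arbitrarily small power of $\tau$. This suffices to estimate the Fourier multipliers that occur.

The theorem does not decide the endpoint $\alpha=\epsilon(\Omega)$, and it does not treat forms of higher degree.
We also do not obtain a criterion for \eqref{E:holder} on domains without symmetry.

\section{Reinhardt Domains and their Caps}\label{S:caps}

From now on $\Omega$ is as in the Main Theorem. Exponentials and products of vectors are taken coordinatewise,
$k\cdot x$ is the scalar product, and $\mathbf 1_j$ is the $j$-th coordinate vector. Let $J$ be the set of $j$ for
which $\Omega$ meets $\{z_j=0\}$. Pseudoconvexity means \cite{JP} that
\[
B=\{x\in\R^n:e^x\in\Omega\}
\]
is convex and that, for $j\in J$, a point stays in $\Omega$ when $|z_j|$ is decreased. Note that
$S=\{k:k_j\ge0\text{ for }j\in J\}$, and that every outer normal $\nu$ of $B$ has $\nu_j\ge0$ for $j\in J$.

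Let $\rho\in C^\infty(\C^n)$ be a rotation invariant defining function, and put
$N_j=2z_j\,\partial\rho/\partial z_j$. By invariance $N$ is real, and $\partial\rho/\partial z_j=0$ where $z_j=0$.
Hence $|N|$ is bounded below near $b\Omega$. We record two consequences.

First, there are $c_1,t_0>0$ such that for each $z\in\bar\Omega$ there is $\omega\in\R^n$, $|\omega|\le1$, with
\begin{equation}\label{E:flow}
e^{-t\omega}\zeta\in\Omega\quad\text{whenever}\quad 0<t\le t_0,\quad|\zeta-z|\le c_1t.
\end{equation}
Indeed, take $\omega=N(z)/|N(z)|$ near $b\Omega$ and $\omega=0$ elsewhere, and apply Taylor's formula to $\rho$.
In particular, if $j\notin J$, then $z_j$ has no zero on $\bar\Omega$.

Second, the defining function $\rho(e^x)$ of $B$ has gradient $N(e^x)$, and each of its derivatives is bounded on
the unit neighborhood of $B$. So there is $r_0\in(0,1)$ with the following property. If $p\in\partial B$ has outer
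unit normal $\nu$, then for $h\perp\nu$, $|h|<r_0$ and $|t|<r_0$,
\begin{equation}\label{E:graph}
p+h-t\nu\in B\iff t>g(h).
\end{equation}
Here $g$ is convex, $g(0)=0$, $\nabla g(0)=0$, and each derivative of $g$ is bounded independently of $p$.

\begin{notation}
Fix $\epsilon\in[0,1]$ for which \eqref{E:w} holds; the value $0$ is always allowed. Fix also
$\eta\in(0,\frac18)$. For a large parameter $\tau$ let
\[
R=(\log\tau)^2,\qquad L=\tau^\eta,\qquad K=\{x\in\bar B:x_j\ge-R\text{ for all }j\}.
\]
Constants $C$, $c$, the constants implied by $\lesssim$, and the meaning of ``large'' may depend on $\Omega$ and
the fixed exponents. Exponents written as $C_n$ depend only on $n$. The set $K$ is compact and convex, with
diameter $\lesssim R$ and volume $|K|\gtrsim1$. We put
\[
\ell(x,y)=\sum_j|e^{x_j}-e^{y_j}|,
\]
which is bounded on $\bar B\times\bar B$.
\end{notation}

\begin{lemma}\label{L:trunc}
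For $z\in\bar\Omega$ let $\hat x_j(z)=\max\{\log|z_j|,-R/2\}$. Then $\dist(\hat x(z),K)\le\tau^{-2}$. If $k\in S$
and $|k|\le2\tau$, then $\max_{y\in K}k\cdot y\ge\log M_k-\frac12$.
\end{lemma}
\begin{proof}
The point $e^{\hat x(z)}$ is within $\sqrt n\,e^{-R/2}$ of $(|z_1|,\dots,|z_n|)$, so the first assertion follows
from \eqref{E:flow} with $t=\tau^{-2}$. Only coordinates with $j\in J$ are truncated. Hence
$k\cdot\hat x(z)\ge\log|z^k|$, and the second assertion follows from the first.
\end{proof}

The next lemma passes from the caps of monomials to caps with an arbitrary normal.

\begin{lemma}\label{L:size}
Let $p\in\partial B\cap K$ have outer unit normal $\nu$, and let $t(y)=\nu\cdot(p-y)$. Then
\[
\ell(y,p)\lesssim R\,\tau^{-\epsilon}\,(R+\tau t(y)),\qquad y\in K.
\]
\end{lemma}
\begin{proof}
Note that $t\ge0$ on $K$. Let $H=R+\tau t(y)$. Since $\ell$ is bounded, we may assume $H\le\tau/4$. Fix $j$, and
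label the points $y,p$ as $y^+,y^-$ so that $y_j^+\ge y_j^-$. Round each coordinate of $\tau\nu+H\mathbf 1_j$ up
to an integer. This gives $k\in S$ with $\tau/2\le|k|\le2\tau$. Let $q\in K$ maximize $k\cdot q$. Then
\[
0\le k\cdot(q-y^\pm)\le\tau t(y^\pm)+H(q_j-y_j^\pm)+CR\le H(C+q_j-y_j^\pm).
\]
Thus $q_j\ge y_j^+-C$, and $k\cdot(q-y^\pm)\le C'HR$ with $C'\ge1$. Put $\lambda=(2C'HR)^{-1}$ and
$q^\pm=q+\lambda(y^\pm-q)\in K$. By Lemma \ref{L:trunc}, both $e^{q^+}$ and $e^{q^-}$ lie in $P(k)$. Since
$|q^\pm-q|\lesssim1$,
\[
\tau^{-\epsilon}\gtrsim w(k)\ge e^{q_j^+}-e^{q_j^-}\gtrsim\lambda e^{q_j}(y_j^+-y_j^-)
\gtrsim\lambda\big(e^{y_j^+}-e^{y_j^-}\big).
\]
Now sum over $j$.
\end{proof}

The following lemma is where we use that the boundary is of class $C^\infty$.

\begin{lemma}\label{L:sym}
Fix $c_2>0$. Let $p\in\partial B\cap K$, let $\nu$ and $g$ be as in \eqref{E:graph}, and set
\[
E=\{h\perp\nu:\ |h|\le r_0/2,\ g(h)\le c_2/(2\tau),\ g(-h)\le c_2/(2\tau)\}.
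\]
Then $E$ is a symmetric convex body in $\nu^\perp$ containing a ball of radius $c\tau^{-1/2}$ about $0$. If
$p+h-t\nu\in K$ and $h\perp\nu$, then
\[
h\in CL^2(1+\tau t)^{1/2}E.
\]
\end{lemma}
\begin{proof}
The first assertion holds because $g$ is convex and $g(h)\lesssim|h|^2$. For the second, note that
$|h|+t\lesssim R$, so that $|h|+t\le L$. Let $G(s)=g(sL^{-2}h)$ for $|s|\le1$. The segment from $p$ to $p+h-t\nu$
lies in $\bar B$, and therefore $0\le G\le t$ on $[0,1]$. Fix an integer $l\ge1/\eta$. Then
$|G^{(l)}|\lesssim L^{-l}\le1/\tau$. Hence the Taylor polynomial of $G$ of degree $l-1$ at $0$ is $O(t+1/\tau)$ on
$[0,1]$, and so are its coefficients. It has no constant or linear term. It follows that
$G(s)\lesssim s^2(t+1/\tau)$ for $|s|\le1$. Take $s=\pm c(1+\tau t)^{-1/2}$.
\end{proof}

\section{The Exponent and Analytic Discs}\label{S:discs}

In this section we identify $\epsilon(\Omega)$ with the growth exponent of the Kobayashi metric and prove part
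(iii) of the Main Theorem. Let $\delta(z)=\dist(z,b\Omega)$. If $z\in\Omega$ and $k\in S\setminus\{0\}$, then
$e^{c\delta(z)k/|k|}z\in\Omega$. Consequently,
\begin{equation}\label{E:depth}
|z^k|\ge e^{-2}M_k\quad\text{implies}\quad\delta(z)\lesssim1/|k|.
\end{equation}

\begin{lemma}\label{L:disc}
For each $k\in S\setminus\{0\}$ there is a holomorphic map $\gamma_k:\{|\zeta|<c\,w(k)\}\to\Omega$ with
$|\gamma_k'(0)|=1$, $|\gamma_k'|\le2$ and $\delta\circ\gamma_k\lesssim1/|k|$.
\end{lemma}
\begin{proof}
Choose $j$ and $y,y'\in B$ such that $k\cdot y$ and $k\cdot y'$ are at least $\log M_k-2$ and
$e^{y_j}-e^{y_j'}\ge w(k)/2$. The map $\gamma(s)=e^{y+s(y'-y)}$ sends the strip $0\le\Real s\le1$ into $\Omega$,
and $\delta\circ\gamma\lesssim1/|k|$ by \eqref{E:depth}. Note that $|\gamma'|$ depends only on $\Real s$. Let $s_1$
maximize $\min\{s,1-s\}|\gamma'(s)|$ on $[0,1]$. Evaluating at $s=\min\{\frac12,(y_j-y_j')^{-1}\}$ shows that the
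maximum is at least $w(k)/(4e)$. By maximality, $|\gamma'|\le2|\gamma'(s_1)|$ on the disc of radius
$\frac12\min\{s_1,1-s_1\}$ about $s_1$. Put $\gamma_k(\zeta)=\gamma(s_1+\zeta/|\gamma'(s_1)|)$.
\end{proof}

\begin{proposition}\label{P:disc}
Let $\epsilon^*$ be the supremum of the numbers $a$ such that $|\gamma'(0)|\lesssim\delta(\gamma(0))^a$ for all
holomorphic maps $\gamma$ of the unit disc into $\Omega$. Then $\epsilon(\Omega)=\epsilon^*$. Moreover,
$\epsilon^*\le1/T\le\frac12$ if $T$ is the type of any boundary point.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a holomorphic curve with $\Gamma(0)\in b\Omega$, of multiplicity $l$, such that $\rho\circ\Gamma$
vanishes to order at least $l'$. For small $r$, translate the disc $\zeta\mapsto\Gamma(r+r\zeta/2)$ by $Cr^{l'}$
along the inner normal at $\Gamma(0)$. The new disc lies in $\Omega$, its center has $\delta\lesssim r^{l'}$, and
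its derivative at $0$ is comparable to $r^l$. This proves $\epsilon^*\le1/T$. Lemma \ref{L:disc} gives
$\epsilon^*\le\epsilon(\Omega)$.

Since $\epsilon^*<1$, it remains to show that $\epsilon\le\epsilon^*$ whenever $\epsilon\le1$ satisfies
\eqref{E:w}. Let $\gamma$ be a disc in $\Omega$ for which $\tau=1/\delta(\gamma(0))$ is large. Put
$y(\zeta)=\hat x(\gamma(\zeta))$. As $\rho(e^{y(0)})=O(1/\tau)$, there is $p\in\partial B\cap K$ with
$|p-y(0)|\lesssim1/\tau$. Let $\nu$ be the outer unit normal at $p$, and let $F=\tau\,\nu\cdot(p-y)$. For $j\in J$
the function $y_j$ is subharmonic and $\nu_j\ge0$, while for $j\notin J$ it is harmonic. Thus $F$ is superharmonic.
Also $F(0)\lesssim1$, and $F\ge-1$ by Lemma \ref{L:trunc}. So the mean of $|F|$ on $|\zeta|=\frac12$ is bounded.
Lemmas \ref{L:trunc} and \ref{L:size} give
\[
\big||\gamma_j|-e^{p_j}\big|\lesssim R\tau^{-\epsilon}(R+|F|).
\]
Since $|\gamma_j|$ is subharmonic, we obtain $|\gamma_j(\zeta)|\le|\gamma_j(0)|+CR^2\tau^{-\epsilon}$ for
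$|\zeta|\le\frac14$. The Schwarz--Pick lemma now yields $|\gamma_j'(0)|\lesssim R^2\tau^{-\epsilon}$.
\end{proof}

\begin{proof}[Proof of part \textup{(iii)}]
We use the following theorem of Catlin \cite{Ca83}. Suppose that \eqref{E:sub} holds in a neighborhood of a
boundary point, and that for a sequence $t\to0$ there are holomorphic maps $\Gamma_t$ of $\{|\zeta|<t\}$ into a
compact subset of this neighborhood with $|\Gamma_t'|\le C$, $|\Gamma_t'(0)|\ge c$ and
$|\rho\circ\Gamma_t|\le Ct^{1/a}$. Then the order of the estimate is at most $a$.

Let $a>\epsilon(\Omega)$. Then $w(k)\ge|k|^{-a}$ for infinitely many $k$. Restrict the corresponding maps
$\gamma_k$ to the radius $t=c|k|^{-a}$. A subsequence converges to a boundary point, and Catlin's theorem applies
there. This proves the first statement. If $\Omega$ has finite type, then \cite{Ca87} and the compactness of
$b\Omega$ give $\epsilon(\Omega)>0$. The converse is contained in Proposition \ref{P:disc}.
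\end{proof}

\begin{remark}\label{R:monomial}
Consider \eqref{E:monomial}, with $\rho=\sum|g_i|^2+|z_n|^2-1$. If $r,r'\in P(k)$ have nonnegative coordinates,
then $r''=\sqrt{rr'}\in P(k)$. By \eqref{E:depth},
\[
\sum_i|g_i(r)-g_i(r')|^2+(r_n-r_n')^2=\rho(r)+\rho(r')-2\rho(r'')\lesssim1/|k|.
\]
Hence $\epsilon(\Omega)\ge1/(2\max m_j)$. The line through $(0,\dots,0,1)$ in the direction of $z_j$ has order of
contact $2m_j$. By Proposition \ref{P:disc}, equality holds, and $2\max m_j$ is the largest type.
\end{remark}

\section{Transport along Segments}\label{S:transport}

In this section we compare the values of a function on two different tori. For a function $m$ on $\R^n$, the
operator $m(D)$ multiplies the coefficient of $e^{ik\cdot\theta}$ by $m(k)$. If
$m(k)=\int_{\R^n}e^{ik\cdot\theta}d\kappa(\theta)$, we write $\|m\|_*$ for the total variation of $\kappa$. On
functions in $\Omega$ we then have
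\[
(m(D)u)(z)=\int u(e^{i\theta}z)\,d\kappa(\theta),
\]
so $m(D)$ increases $\|u\|_\infty$ and $\|\dba u\|_\infty$ by at most the factor $\|m\|_*$. The norm
$\|\cdot\|_*$ is submultiplicative and does not increase under composition with a linear map. Fourier inversion
shows that, in any linear coordinates $\xi$ on $\R^n$,
\begin{equation}\label{E:wiener}
\|m\|_*\le C\sum_{|\beta|\le n+1}\int|\partial_\xi^\beta m|\,d\xi,
\end{equation}
with $C$ depending only on $n$. In one variable, $\|e^{-s|t-a|}\|_*=1$ for $s\ge0$ and $a\in\R$.

\begin{definition}
A continuous function $U(x,\theta)=\sum_{|k|\le2\tau}U_k(x)e^{ik\cdot\theta}$ on $B\times\R^n$ is
\emph{$A$-admissible} if, in the sense of distributions,
\[
|(\partial_{x_j}+i\partial_{\theta_j})U|\le2Ae^{x_j},\qquad j=1,\dots,n.
\]
Its \emph{spectrum} is the set of $k$ with $U_k\not\equiv0$. We write $U(x)$ for $U(x,\cdot)$.
\end{definition}

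The inequality holds for $U(x,\theta)=u(e^{x+i\theta})$ when $|\dba u|\le A$. Each single term of an
$A$-admissible function is $A$-admissible.

\begin{lemma}\label{L:transport}
Let $U$ be $A$-admissible and let $x,x+h\in B$. For $0\le s\le1$ let $m_s$ agree with $m(k)e^{-sk\cdot h}$ on the
spectrum of $U$. Then
\[
\big\|m(D)\big(U(x)-e^{-h\cdot D}U(x+h)\big)\big\|_\infty\le2A\,\ell(x,x+h)\sup_s\|m_s\|_*.
\]
In particular,
\begin{equation}\label{E:single}
|U_k(x)-e^{-k\cdot h}U_k(x+h)|\lesssim A(1+e^{-k\cdot h}).
\end{equation}
\end{lemma}
\begin{proof}
By mollifying in $x$ we may assume that $U$ is smooth near the segment. Then
\[
\frac d{ds}\,m(D)e^{-sh\cdot D}U(x+sh)=m_s(D)\sum_jh_j\big((\partial_{x_j}+i\partial_{\theta_j})U\big)(x+sh).
\]
Integrate, and use $\int_0^1\sum_j|h_j|e^{x_j+sh_j}\,ds=\ell(x,x+h)$. For \eqref{E:single}, apply this to a single
term, with constant functions $m_s$.
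\end{proof}

If $|h|\le1/\tau$, then $e^{-k\cdot h}$ agrees on $\{|k|\le2\tau\}$ with a function of bounded norm
$\|\cdot\|_*$, by \eqref{E:wiener} with $\xi=k/\tau$. Hence $e^{-h\cdot D}$ is uniformly bounded on functions with
such a spectrum, and
\begin{equation}\label{E:short}
\|U(x)-e^{-h\cdot D}U(x+h)\|_\infty\lesssim A|h|,\qquad|h|\le1/\tau.
\end{equation}

\begin{lemma}\label{L:holder}
Let $u$ be bounded and continuous on $\Omega$, with spectrum in $\{|k|\le2\tau\}$ and $|\dba u|\le A$. Then for
$0<\alpha<1$,
\[
\|u\|_{\Lambda^\alpha}\lesssim\tau^\alpha(\|u\|_\infty+A/\tau).
\]
\end{lemma}
\begin{proof}
Let $z,z'\in\Omega$ and $r=|z-z'|$. We may assume $0<r\le c_1/(2\tau)$. Take $\omega$ as in \eqref{E:flow}. For
$t\le1/\tau$ define
\[
G_t(\zeta)=(e^{t\omega\cdot D}u)(e^{-t\omega}\zeta),\qquad|\zeta-z|\le c_1t.
\]
Then $|G_t|\lesssim\|u\|_\infty$ and $|\dba G_t|\lesssim A$. By \eqref{E:short}, and by continuity on the
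coordinate hyperplanes, $|u-G_t|\lesssim At$ on the part of this ball in $\Omega$. In the same way
$|G_t-G_{2t}|\lesssim At$ on the whole ball if $2t\le1/\tau$. For a function $G$ on this ball and $2r\le c_1t$, the
Bochner--Martinelli formula gives
\[
|G(z)-G(z')|\lesssim(r/t)^\alpha\big(\sup|G|+t\sup|\dba G|\big).
\]
Let $t$ run through the numbers $2^{-i}/\tau$, $i\ge0$, with $c_1t\ge2r$; the smallest is comparable to $r$.
Telescoping, we obtain
\[
|u(z)-u(z')|\lesssim Ar+\sum_tAr^\alpha t^{1-\alpha}+(r\tau)^\alpha(\|u\|_\infty+A/\tau).\qedhere
\]
\end{proof}

\section{Estimates on a Dyadic Block}\label{S:block}

In this section $v\in L^2(\Omega)$ is a continuous function with $|\dba v|\le A$ whose spectrum lies in
$\{\tau/2\le|k|\le2\tau\}$. Let $V(x,\theta)=v(e^{x+i\theta})$. We introduce probability measures $\mu_k$ on $K$ and
numbers $\lambda_k$ by
\[
d\mu_k(y)=\frac{e^{2k\cdot y}\,dy}{\int_Ke^{2k\cdot y'}dy'},\qquad
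\lambda_k=\int_Ke^{-k\cdot y}V_k(y)\,d\mu_k(y).
\]
They do not depend on $\epsilon$ or $\eta$.

\begin{proposition}\label{P:block}
For large $\tau$, the function $u=v-\sum_{k\in S}\lambda_kz^k$ satisfies
\[
\|u\|_\infty\lesssim A\,L^{C_n}\tau^{-\epsilon}.
\]
\end{proposition}

It is easier to estimate the function in which all frequencies are corrected,
\[
W(x,\theta)=V(x,\theta)-\sum_{k\in\mathbb Z^n}\lambda_ke^{k\cdot(x+i\theta)}.
\]
This function is $A$-admissible, and
\begin{equation}\label{E:W}
W_k(x)=\int_K\big(V_k(x)-e^{-k\cdot(y-x)}V_k(y)\big)\,d\mu_k(y).
\end{equation}

\begin{lemma}\label{L:crude}
If $x\in B\cap K$, then $|W(x,\theta)|\lesssim A\tau^{2n+1}$. If in addition $x_j\ge-R/2$ for all $j$, then
$|W(x,\theta)-u(e^{x+i\theta})|\lesssim A/\tau$.
\end{lemma}
\begin{proof}
Let $|k|\le2\tau$ and $b(k)=\max_Kk\cdot y$. Shrinking $K$ by the factor $(\tau R)^{-1}$ about a maximum point, we
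see that $\int_Ke^{2k\cdot y}dy\gtrsim(\tau R)^{-n}|K|e^{2b(k)}$. Therefore
\begin{equation}\label{E:mu}
\int_Ke^{k\cdot(x-y)}\,d\mu_k(y)\lesssim\tau^{n+1}e^{k\cdot x-b(k)}.
\end{equation}
There are $O(\tau^n)$ frequencies, so the first assertion follows from \eqref{E:single} and \eqref{E:W}.

If $k\notin S$, then $k_j\le-1$ for some $j\in J$. For $y\in B$, the function $V_k(y-s\mathbf 1_j)$ stays bounded
as $s\to\infty$, because $v$ is continuous in $\Omega$. Letting $s\to\infty$ in \eqref{E:single} with
$h=-s\mathbf 1_j$ gives $|V_k(y)|\lesssim A$. If all $x_i\ge-R/2$, then $x-\frac R2\mathbf 1_j\in K$, so that
$b(k)\ge k\cdot x+R/2$. By \eqref{E:mu}, $|\lambda_k|e^{k\cdot x}\lesssim A\tau^{n+1}e^{-R/2}$. Summing over
$k\notin S$ proves the second assertion.
\end{proof}

Fix a smooth function $\sigma$ with $\sigma=0$ on $(-\infty,1]$ and $\sigma=1$ on $[2,\infty)$. The next lemma
disposes of the frequencies for which $|z^k|$ increases rapidly along some segment issuing from $x$.

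\begin{lemma}\label{L:far}
Let $x\in B\cap K$, and let $\mathcal H$ be a set of at most $2n$ vectors $h$ with $|h|\le1$ and $x+h\in B\cap K$.
Put $\chi_{\mathcal H}(k)=\prod_{h\in\mathcal H}(1-\sigma(k\cdot h/L))$. Then
\[
\|W(x)-\chi_{\mathcal H}(D)W(x)\|_\infty\lesssim AL\Big(\max_{h\in\mathcal H}\ell(x,x+h)+\frac1\tau\Big).
\]
\end{lemma}
\begin{proof}
Choose an integer $l\lesssim\log\tau$ with $2^lL\ge2\tau$, and let
$\tilde\sigma(t)=\sigma(t/L)-\sigma(2^{-l}t/L)$. Then $\tilde\sigma(k\cdot h)=\sigma(k\cdot h/L)$ on the spectrum.
The function $\tilde\sigma$ is a sum of $l$ dilates of one test function, so $\|\tilde\sigma\|_*\lesssim\log\tau$.
It vanishes for $t\le L$, and hence
\[
\|\tilde\sigma(t)e^{-st}\|_*=e^{-sL}\|\tilde\sigma(t)e^{-s|t-L|}\|_*\lesssim e^{-sL}\log\tau,\qquad s\ge0.
\]
Lemmas \ref{L:transport} and \ref{L:crude} now give
\[
\|\sigma(h\cdot D/L)W(x)\|_\infty\lesssim A\log\tau\,\big(\ell(x,x+h)+e^{-L}\tau^{2n+1}\big).
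\]
Denote the multipliers $\sigma(k\cdot h/L)$ by $\sigma_1,\sigma_2,\dots$, and write
$1-\chi_{\mathcal H}=\sum_i\sigma_i\prod_{i'<i}(1-\sigma_{i'})$. Since $(\log\tau)^{2n}\lesssim L$, the lemma
follows.
\end{proof}

\begin{lemma}\label{L:near}
Fix $c_2>0$. If $x\in B$, $x_j\ge-R/2$ for all $j$, and $d=\dist(x,\partial B)\ge c_2/\tau$, then
$\|W(x)\|_\infty\lesssim AL^{C_n}\tau^{-\epsilon}$.
\end{lemma}
\begin{proof}
\noindent\textbf{Case 1.} Suppose that $d>4\sqrt nL/\tau$. Let $\mathcal H$ consist of the vectors
$\pm(4\sqrt nL/\tau)\mathbf 1_j$. If $|k|\ge\tau/2$, then $k\cdot h\ge2L$ for one of them. So $\chi_{\mathcal H}$
vanishes on the spectrum, and Lemma \ref{L:far} gives the bound $AL^2/\tau$.

\smallskip
\noindent\textbf{Case 2.} Suppose that $d\le4\sqrt nL/\tau$. Let $p=x+d\nu$ be a nearest point of $\partial B$.
Then $p\in K$, and $\nu$ is the outer unit normal at $p$. With $t(y)=\nu\cdot(p-y)$, let
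\[
Q=\{y\in K:\tau t(y)\le L^7\}.
\]
This set is convex and contains $x$. By Lemma \ref{L:size},
\begin{equation}\label{E:lQ}
\ell(x,y)\lesssim L^8\tau^{-\epsilon},\qquad y\in Q.
\end{equation}

Take $E$ from Lemma \ref{L:sym}, and choose $h_1,\dots,h_{n-1}\in E$ spanning a parallelepiped of maximal volume.
By Cramer's rule, each element of $E$ is a combination of the $h_i$ with coefficients in $[-1,1]$. Put
\[
\mathcal H=\{\pm h_1,\dots,\pm h_{n-1},-(8L/\tau)\nu\}.
\]
By \eqref{E:graph}, $x+h\in B\cap Q$ for all $h\in\mathcal H$. In view of Lemma \ref{L:far} and \eqref{E:lQ}, it
remains to estimate $\chi_{\mathcal H}(D)W(x)$.

We use the linear coordinates
\[
\xi_i=k\cdot h_i\quad(i<n),\qquad\xi_n=k\cdot\nu/\tau.
\]
If $|\xi_i|\le2L$ for all $i<n$, then $|k\cdot h|\lesssim L$ on $E$, so the component of $k$ orthogonal to $\nu$ is
$O(L\tau^{1/2})$. If such a $k$ is in the spectrum, it follows that $\frac14\le|\xi_n|\le2$. The factor
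$1-\sigma(-8\xi_n)$ of $\chi_{\mathcal H}$ is then $1$ for $\xi_n>0$ and $0$ for $\xi_n<0$. Thus
$\chi_{\mathcal H}$ agrees on the spectrum with
\[
\chi=\chi_0(\xi_n)\prod_{i<n}(1-\sigma(\xi_i/L))(1-\sigma(-\xi_i/L)),
\]
where $\chi_0$ is a fixed smooth function, equal to $1$ on $[\frac14,2]$ and supported in $[\frac18,4]$. Set
\[
Z(k)=\int_Ke^{2k\cdot(y-x)}\,dy,\qquad m_{y,s}(k)=\chi(k)\frac{e^{(2-s)k\cdot(y-x)}}{Z(k)}.
\]
By \eqref{E:W} and Lemma \ref{L:transport},
\begin{equation}\label{E:near}
\|\chi(D)W(x)\|_\infty\le2A\int_K\ell(x,y)\sup_{0\le s\le1}\|m_{y,s}\|_*\,dy.
\end{equation}

For the rest of the proof, $\xi$ lies in the support of $\chi$, $0\le s\le1$, and $|\beta|\le n+1$. Write
$k\cdot(y-x)=a(y)\cdot\xi$. Lemma \ref{L:sym} shows that
\[
|a_i(y)|\lesssim L^2(1+\tau t(y))^{1/2}\quad(i<n),\qquad a_n(y)=\tau d-\tau t(y).
\]
If $y\in Q$, then $|a(y)|$ and $|a(y)\cdot\xi|$ are $O(L^7)$. If $y\in K\setminus Q$, then
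$|a(y)|\lesssim\tau t(y)$ and
\[
a(y)\cdot\xi\le CL^3(\tau t(y))^{1/2}+CL-\tfrac18\tau t(y)\le-\tfrac1{16}\tau t(y).
\]
Consequently,
\begin{equation}\label{E:G}
|\partial_\xi^\beta e^{(2-s)a(y)\cdot\xi}|\lesssim L^{C_n}G(\xi,y),\qquad
G(\xi,y)=\begin{cases}1+e^{2a(y)\cdot\xi},&y\in Q,\\ e^{-L},&y\in K\setminus Q.\end{cases}
\end{equation}
Shrinking $Q$ about $x$ by the factor $L^{-7}$ gives $Z\gtrsim L^{-7n}|Q|$. Since $|k|\lesssim\tau$, shrinking $K$
about $x$ by the factor $(\tau R)^{-1}$ gives $Z\gtrsim(\tau R)^{-n}$. Hence
\begin{equation}\label{E:intG}
\int_QG\,dy\lesssim L^{7n}Z,\qquad\int_{K\setminus Q}G\,dy\lesssim Z/\tau.
\end{equation}
From \eqref{E:G} with $s=0$ and \eqref{E:intG} we get $|\partial_\xi^\beta Z|\lesssim L^{C_n}Z$. The derivatives of
$\chi$ with respect to $\xi$ are bounded, so $|\partial_\xi^\beta m_{y,s}|\lesssim L^{C_n}G/Z$. By
\eqref{E:wiener},
\[
\sup_s\|m_{y,s}\|_*\lesssim L^{C_n}\int_{\operatorname{supp}\chi}\frac{G(\xi,y)}{Z}\,d\xi.
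\]
We insert this in \eqref{E:near} and integrate first in $y$, using \eqref{E:lQ} and \eqref{E:intG}. The support of
$\chi$ has measure $O(L^{n-1})$ in the variables $\xi$. We obtain
\[
\|\chi(D)W(x)\|_\infty\lesssim AL^{C_n}(\tau^{-\epsilon}+\tau^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:block}]
Write $u^*(z)=\sup_\theta|u(e^{i\theta}z)|$. By continuity it suffices to bound $u^*(z)$ when no coordinate of $z$
vanishes. Let $z'=e^{-\omega/\tau}z$, with $\omega$ as in \eqref{E:flow}. Then $\delta(z')\ge c_1/(2\tau)$, and
$u^*(z)\lesssim u^*(z')+A/\tau$ by \eqref{E:short}.

Let $z''$ be obtained from $z'$ by replacing each coordinate of modulus less than $e^{-R/2}$ by $2e^{-R/2}$. The
Cauchy--Pompeiu formula, applied in these coordinates one at a time, gives $u^*(z')\lesssim u^*(z'')+Ae^{-R/2}$.
Since $\delta(z'')\ge c_1/(4\tau)$, the point $x=(\log|z_j''|)_j$ satisfies the hypotheses of Lemma \ref{L:near}
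with $c_2$ depending only on $\Omega$. Lemmas \ref{L:crude} and \ref{L:near} bound $u^*(z'')$ as required.
\end{proof}

\section{H\"older Solutions}\label{S:solution}

In this section we sum the blocks and show that the exponent cannot be improved. We write $\Lambda^0=L^\infty$.
Since $\epsilon(\Omega)\le\frac12$, the case $\alpha_0=0$ of the next theorem is part (i) of the Main Theorem.

\begin{theorem}\label{T:main}
There is a linear operator $\mathcal T$ on bounded $\dba$-closed $(0,1)$-forms such that $\dba\mathcal Tf=f$ and
\[
\|\mathcal Tf\|_{\Lambda^\alpha}\lesssim\|f\|_{\Lambda^{\alpha_0}}
\]
whenever $0\le\alpha_0<1$ and $0<\alpha<\min\{1,\alpha_0+\epsilon(\Omega)\}$.
\end{theorem}
\begin{proof}
Let $v$ be the solution of $\dba v=f$ of minimal $L^2$ norm. By H\"ormander's theorem,
$\|v\|_{L^2}\lesssim\|f\|_\infty$. By interior regularity $v$ is continuous and is $O(\|f\|_\infty)$ on compact
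sets. Each single Fourier term of $v$ is bounded on $\Omega$ by $C_k\|f\|_\infty$. For $k\in S$ this follows from
\eqref{E:single} with $x+h$ a fixed point of $B$, and for $k\notin S$ it was shown in the proof of Lemma
\ref{L:crude}.

Take $\psi\in C_0^\infty(\{|k|<2\})$ with $\psi=1$ for $|k|\le1$. Fix $\tau_0$ so that $K$ has interior points for
all $\tau\ge\tau_0$. Put
\[
u_0=\psi(D/\tau_0)v,\qquad v_\tau=\big(\psi(D/\tau)-\psi(2D/\tau)\big)v,\quad\tau=2\tau_0,4\tau_0,\dots.
\]
There is a Schwartz function $\kappa$ with integral zero such that
\[
\frac{\partial v_\tau}{\partial\bar z_j}(z)=\int_{\R^n}\tau^n\kappa(\tau\theta)\,e^{-i\theta_j}f_j(e^{i\theta}z)\,d\theta.
\]
Therefore $|\dba v_\tau|\lesssim\tau^{-\alpha_0}\|f\|_{\Lambda^{\alpha_0}}$. Let $u_\tau$ be obtained from $v_\tau$
as in Proposition \ref{P:block}. For large $\tau$, that proposition and Lemma \ref{L:holder} give
\[
\|u_\tau\|_{\Lambda^\alpha}\lesssim\tau^{\alpha-\alpha_0-\epsilon+C_n\eta}\|f\|_{\Lambda^{\alpha_0}}.
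\]
We choose $\epsilon$ satisfying \eqref{E:w}, and then $\eta$, so that the exponent is negative. The function $u_0$
and the finitely many remaining $u_\tau$ are controlled by Lemma \ref{L:holder} and the bound for single terms.
Hence
\[
\mathcal Tf=u_0+\sum_\tau u_\tau
\]
converges in $\Lambda^\alpha$ and satisfies the estimate. The series is linear in $f$ and does not depend on the
exponents. Since $\dba u_\tau=\dba v_\tau$ and $u_0+\sum v_\tau=v$ in $L^2$, we have $\dba\mathcal Tf=f$. When
$\epsilon(\Omega)=0$ this defines $\mathcal T$ on H\"older continuous forms, and we use the minimal solution on a
linear complement.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
Suppose that every bounded closed form has a solution in $\Lambda^\alpha$. By the open mapping theorem,
\eqref{E:holder} holds. For $k\in S\setminus\{0\}$ and any $j$, the form $f=\dba(|z_j|z^k)/M_k$ has coefficients
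bounded by $\frac12$. Let $u$ be a solution satisfying \eqref{E:holder}. It differs from $|z_j|z^k/M_k$ by a
holomorphic function, so its $k$-th Fourier term is $(|z_j|-\lambda)z^k/M_k$ for a constant $\lambda$. On the other
hand, the Fourier coefficients of $\theta\mapsto u(e^{i\theta}z)$ are $O(|k|^{-\alpha})$, uniformly in $z$. Hence
$\big||z_j|-\lambda\big|\lesssim|k|^{-\alpha}$ on $P(k)$. This gives $w(k)\lesssim|k|^{-\alpha}$, and so
$\alpha\le\epsilon(\Omega)$.
\end{proof}

\begin{remark}\label{R:Kohn}
The corrections made in Proposition \ref{P:block} cannot be omitted. Consider
\[
\Omega=\{|z_1z_2^3|^2+|z_1|^{16}+|z_2|^{16}+|z_3|^2<1\},
\]
for which $\epsilon(\Omega)=\frac1{16}$. Write $s=|z_1|^2$, $t=|z_2|^2$ and $\Phi=st^3+s^8+t^8$. For a large integer
$l$, the form $f=z_1z_2z_3^l\,d\bar z_1$ satisfies $|f|^2\lesssim st\,e^{-l\Phi}\lesssim l^{-5/12}$. Its minimal
solution is $v=(s-\lambda)z_2z_3^l$, where
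\[
\lambda=\frac{\iint st\,(1-\Phi)_+^{l+1}\,ds\,dt}{\iint t\,(1-\Phi)_+^{l+1}\,ds\,dt}.
\]
The denominator is at most $\iint te^{-l(st^3+s^8)}ds\,dt=Cl^{-17/24}$. The rectangle $s\le l^{-1/8}$,
$t\le l^{-7/24}$ contributes at least $cl^{-20/24}$ to the numerator. Thus $\lambda\gtrsim l^{-1/8}$. At $s=0$,
$t=l^{-1/8}$, $|z_3|^2=1-2/l$, we find $|v|\gtrsim l^{-3/16}$. Hence
$\|v\|_\infty/\|f\|_\infty\gtrsim l^{1/48}$.
\end{remark}

Combining the three parts of the Main Theorem, we obtain the counterpart in H\"older norms of Catlin's
characterization of subellipticity.

\begin{corollary}
On a smoothly bounded pseudoconvex Reinhardt domain, \eqref{E:holder} holds for some $\alpha>0$ if and only if the
domain has finite type. If \eqref{E:sub} holds near every boundary point, then \eqref{E:holder} holds for every
$\alpha$ with $0<\alpha<\epsilon$.
\end{corollary}

\end{document}
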